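\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\exampleqed}{\hfill$\bigcirc$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\occ}{\mathsf{n}}
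\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\title{\huge Approach to Thermal Equilibrium\\ in Reversible Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a finite-range Hamiltonian on a full shift of any dimension, we construct
a reversible cellular automaton that relaxes to its Gibbs measures.
Besides the spin, each site carries a bounded amount of kinetic energy and
finitely many bits of a deterministic bath.
For an integer-valued Hamiltonian, the total energy is the only conservation law.
The automaton drives a large class of shift-ergodic measures, along a set of
times of density one, to the equilibrium measures with the same energy density.
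The spins may start in any ergodic state.
The bath may also start far from equilibrium, for example from strongly biased
coin flips.
The tolerated bias and the range of temperatures are fixed in advance, but they
are arbitrary, and uniqueness of the Gibbs measure is not assumed.
This answers a question of Kari and Taati on randomization modulo conservation
laws.
For the two-dimensional Ising model we obtain a reversible cellular automaton in
which long-range order emerges from independent spins precisely when the energy
is below its critical value.

We also classify the jointly invariant measures in which the bath is uniform,
and show that the shift-invariant pure phases are mixing in time.

\renewcommand{\contentsname}{\vspace{-2em}}
{\footnotesize\tableofcontents}
\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

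An isolated system is expected to forget everything about its initial state
except its conserved quantities, and to end up in a Gibbs state at the
temperature that these quantities dictate.
Reversible cellular automata are among the simplest systems for which this
expectation is a precise mathematical statement.
Their evolution is local, deterministic and invertible.
It preserves the entropy per site, so entropy can increase only in the limit
of infinite time.

The standard examples are the Q2R automaton of Vichniac~\cite{Vic84} and the
automaton of Creutz~\cite{Cre86}, in which Ising spins trade energy with small
local reservoirs.
In simulations, both reproduce much of the thermodynamics of the Ising model
(see~\cite{TofMar87,Taa15}).
Kari and Taati~\cite{KarTaa15} explained the static part of this picture: the
Gibbs measures of a Hamiltonian form an invariant set if and only if the
Hamiltonian is conserved.
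For the dynamic part they introduced the notion of \emph{randomization modulo} a
finite family of conservation laws.
It asks that the iterates of a measure converge, along a set of times of density
one, to a measure of maximal entropy among those with the same conserved
densities.
They asked for non-algebraic examples of randomization, and singled out the
search for physically interesting ones as an outstanding problem.

Much is known when nothing is conserved and the rule is additive.
Miyamoto~\cite{Miy79} and Lind~\cite{Lin84} showed that the XOR automaton
randomizes biased coin flips.
Maass and Mart\'inez~\cite{MaaMar99} found a reversible example, Pivato and
Yassawi~\cite{PivYas02} developed a general Fourier method, and Hellouin de
Menibus, Salo and Theyssier~\cite{HelSalThe20} characterized the abelian cellular
automata that randomize.
In these results the limit is the uniform measure, which is the state of infinite
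temperature.
The same is true of recent thermalization theorems for quantum cellular automata
(see~\cite{GeiGer26} and its references).
In the presence of a conserved quantity, diffusion has been derived for weakly
coupled chaotic maps~\cite{BriKup13} and for non-interacting particles on coupled
Kac rings~\cite{Lef13}.
For interacting systems, convergence to Gibbs measures and the classification of
stationary states are usually obtained by putting noise into the
dynamics~\cite{Hol71,FriFunLeb94}.
The structural theory of Jak\v{s}i\'c, Pillet and Szczepanek~\cite{JakPilSzc26}
for quantum spin systems needs no noise, but takes as a hypothesis that the limit
states are equilibrium states of some interaction.

In this article we prove approach to equilibrium for an explicit family of
reversible cellular automata in the style of Creutz.
We start from any finite family of integer-valued local observables on a full
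shift over $\ZZ^d$.
Each site receives some \emph{slots}, which store units of kinetic energy.
Local energy-conserving \emph{gates} move this energy around and exchange it with
the spins.
The gates are triggered by a \emph{bath}, which consists of two additive
reversible cellular automata drifting in opposite directions.
(Using one layer of an automaton as a source of noise for another is an old
practice in simulations; see~\cite{TofMar87}.)

Our main result is Theorem~\ref{thm:main}.
It says that the automaton has no conservation laws other than the prescribed
ones, and that it drives shift-ergodic measures to the Gibbs measures with the
same conserved densities.
There are two hypotheses on the initial measure.
The densities must lie in a certain range, which can be made to cover any bounded
set of inverse temperatures.
The bath must contain some disorder: its bits can, for instance, be coin flips
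with any biases in $[\varepsilon,1-\varepsilon]$, for an $\varepsilon>0$ chosen
in advance, and they may be correlated with the spins.
Thus no part of the system has to be prepared in equilibrium, and no limit other
than $t\to\infty$ is taken.
Critical points and phase coexistence are allowed, and the Ising transition
appears as a change in the long-time behavior (Example~\ref{exp:ising}).
We know of no earlier proof that a deterministic, reversible and local dynamics
relaxes to the Gibbs measures of a general interacting Hamiltonian.
The theorem does not apply to Q2R itself; its limitations are collected in
Section~\ref{sec:conclusions}.

The obstacle is a shortage of randomness.
The state of a site at time $t$ is affected by about $t^{d+1}$ gates, and these
are controlled by only about $t^d$ initial bits.
The bath therefore cannot imitate independent noise, and the system could in
principle learn to anticipate it.
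We overcome this in three steps.

The first step concerns invariant measures.
An entropy argument shows that a system cannot anticipate a bath that outruns its
light cone.
It follows that the conditional law of the system depends continuously on the
bath.
We then evaluate this law at a bath made of two particles that collide once, and
find that it is invariant under every single gate (Theorem~\ref{thm:rigidity}).
The entropy argument is a symbolic counterpart of the principle ``non-resonance
implies invariance'' of Brown, Rodriguez Hertz and
Wang~\cite{BroRodWan22,Bro18}.
The collision plays the part of the commutator in the method of Einsiedler and
Katok~\cite{EinKat03}.
This step also determines the conservation laws and proves that the pure phases
are mixing (Corollaries~\ref{cor:conservation} and~\ref{cor:mixing}).

The first step leaves open the possibility that the system separates into ever
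larger hot and cold regions.
Ruling this out requires quantitative information, which is supplied by the
second step.
We show that the front of the bath acts as a randomness extractor: at time $t$,
the bath near a site is within $O(t^{-2})$ of being uniform and independent of
the whole system on either one side of that site
(Proposition~\ref{prop:extraction}).
In the third step we observe that this one-sided independence is enough to follow
the two-point function of the energy.
An $H^{-1}$ estimate, of the kind used for gradient systems in the theory of
hydrodynamic limits~\cite{Var91,FunSpo97}, then forces the temperature to be
constant.

Section~\ref{sec:background} recalls the background.
Section~\ref{sec:ca} describes the automaton and states the main theorem.
Invariant measures are studied in Section~\ref{sec:invariant}, and the approach
to equilibrium in Section~\ref{sec:approach}.
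A counting lemma is proved in the Appendix.

%=====================================================================
\section{Background}
\label{sec:background}

\subsection{Hamiltonians, Gibbs Measures and Conservation Laws}

We follow the terminology of~\cite{KarTaa15}, and work only with full shifts over
$\ZZ^d$.
The shift is $(\sigma^x\omega)(x')=\omega(x+x')$.
The unit vectors are $\ee_1,\dots,\ee_d$, and $\abs{x}$ is the maximum norm.
We write $x=(x_1,x_\perp)$ with $x_\perp\in\ZZ^{d-1}$, and call the set of sites
with a given $x_\perp$ a \emph{line}.
Spaces of probability measures carry the weak topology, and $\dist$ denotes a
compatible metric.

A \emph{Hamiltonian} is a real function $\Delta(\omega,\omega')$ on the pairs of
configurations that differ at finitely many sites.
It is required to be shift-invariant, to satisfy
$\Delta(\omega,\omega'')=\Delta(\omega,\omega')+\Delta(\omega',\omega'')$, and to
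be continuous on the pairs that agree outside any given finite set.
A local observable $g$ generates the Hamiltonian
\[
	\Delta_g(\omega,\omega')=\sum_{x}\big[g(\sigma^x\omega')-g(\sigma^x\omega)\big],
\]
and every finite-range Hamiltonian arises in this way
(\cite{KarTaa15}, Section~2.3).
A measure is \emph{Gibbs} for $\Delta$ if, given the configuration outside a
finite set, the conditional probabilities of any two completions $\omega'$ and
$\omega$ have ratio $\exp(-\Delta(\omega,\omega'))$.
It is enough to check this for single sites.

We use the following standard facts (see~\cite{Geo88}).
The shift-invariant Gibbs measures for $\Delta$ form a non-empty compact convex
set.
A measure is Gibbs for at most one Hamiltonian, and remains Gibbs for it when
conditioned on a tail-measurable variable.
For a local observable $g$, the shift-invariant Gibbs measures for $\Delta_g$ are
precisely the shift-invariant measures $\pi$ that maximize $h(\pi)-\pi(g)$, where
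$h$ is the entropy per site.
This is the \emph{variational principle}.

A cellular automaton $\Phi$ \emph{conserves} $\Delta$ if
$\Delta(\Phi\omega,\Phi\omega')=\Delta(\omega,\omega')$ for all pairs as above.

\begin{theorem}[\cite{KarTaa15}, Section~4.2]
\label{thm:KT}
	A reversible cellular automaton that conserves $\Delta$ maps Gibbs measures for
	$\Delta$ to Gibbs measures for $\Delta$.
\end{theorem}

\subsection{Entropy and Randomization}

Let $E=(E_1,\dots,E_k)$ be local observables that span the conservation laws of
$\Phi$.
For $e\in\RR^k$, let $\sE_e$ be the set of measures that maximize $h$ among the
shift-invariant measures $\pi$ with $\pi(E)=e$.
This set is compact, because $h$ is upper semi-continuous.
Following~\cite{KarTaa15}, we say that $\Phi$ \emph{randomizes $\pi$ modulo $E$}
if $\Phi^t\pi$ converges to an element of $\sE_{\pi(E)}$ along a set of times of
density one.

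A \emph{Ces\`aro limit} of a shift-invariant measure $\pi$ is an accumulation
point of $\frac1T\sum_{t<T}\Phi^t\pi$.
Every Ces\`aro limit is \emph{jointly invariant}, that is, invariant under both
$\sigma$ and $\Phi$.
The next lemma is a variant of Corollary~1.4 in~\cite{JohRud95}.

\begin{lemma}
\label{lem:density}
	Let $\pi$ be shift-invariant with $\pi(E)=e$.
	If all Ces\`aro limits of $\pi$ lie in $\sE_e$, then
	$\dist(\Phi^t\pi,\sE_e)\to0$ along a set of times of density one.
\end{lemma}
\begin{proof}
	Consider an accumulation point of $\frac1T\sum_{t<T}\delta_{\Phi^t\pi}$.
	It is a distribution on the shift-invariant measures with energy $e$, and its
	barycenter lies in $\sE_e$.
	The entropy of the barycenter is the average of the entropies
	(\cite{Geo88}, Theorem~15.20), so the distribution is concentrated on $\sE_e$.
	Hence $\frac1T\sum_{t<T}\dist(\Phi^t\pi,\sE_e)\to0$, which is equivalent to the
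	claim.
\end{proof}

For a random variable $Z$ with finitely many values and $\sigma$-algebras
$\fA,\fA'$, we write $H(Z\mid\fA)$ for the conditional Shannon entropy, and
$I(Z;\fA'\mid\fA)=H(Z\mid\fA)-H(Z\mid\fA\vee\fA')$.
The latter vanishes if and only if $Z$ has the same conditional law given $\fA$
as given $\fA\vee\fA'$.
If $Z_1,\dots,Z_n$ are independent given $\fA$, then
\begin{equation}
\label{eq:superadditive}
	I(Z;Z_1,\dots,Z_n\mid\fA)\ \geq\ \sum_j I(Z;Z_j\mid\fA).
\end{equation}

%=====================================================================
\section{The Cellular Automaton}
\label{sec:ca}

\subsection{Spins, Slots and Gates}

Fix $d\geq1$, a finite set $S$ of \emph{spins}, an integer $m\geq1$, and local
observables
\[
	f_1,\dots,f_k\colon S^{\ZZ^d}\to\{0,1,\dots,m\}
\]
that depend only on the sites in a finite set $M\ni0$.
Every finite-range Hamiltonian on $S^{\ZZ^d}$ has the form
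$\Delta_{\beta\cdot f}$ for some such family $f$ and some $\beta\in\RR^k$.
If the interaction energies are commensurable, as in the Ising and Potts models,
one can take $k=1$.

Fix $N>m$.
Give each site $N$ \emph{slots} of each type $i=1,\dots,k$.
A slot is either empty~($0$) or occupied~($1$).
A configuration of the \emph{system} is a point $y=(\xi,\eta)$ of
$\cY=(S\times\{0,1\}^{kN})^{\ZZ^d}$.
Let $\occ_i(y)$ be the number of occupied slots of type $i$ at the origin, and
define the \emph{energies}
\[
	E_i(y)=f_i(\xi)+\occ_i(y).
\]
For $p\in[0,1]^k$, let $B_p$ be the product measure under which each slot of type
$i$ is occupied with probability $p_i$.
For $p\in(0,1)^k$, put
\[
	\beta_i(p)=\log\frac{1-p_i}{p_i}.
\]
The Gibbs measures on $\cY$ for $\Delta_{\beta(p)\cdot E}$ are the measures
$\mu\otimes B_p$ with $\mu$ Gibbs for $\Delta_{\beta(p)\cdot f}$.

There are two kinds of \emph{gates} at the origin.
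\begin{itemize}
\item A \emph{hop} is specified by a type $i$, a direction $l\leq d$, and indices
	$j,j'\leq N$.
	It exchanges the contents of the $j$th slot of type $i$ at $0$ and the $j'$th
	slot of type $i$ at $\ee_l$.
\item A \emph{spin move} is specified by a transposition of $S$.
	Call $y$ \emph{ready} if, for every $x\in-M$ and every $i$, the first $m$ slots
	of type $i$ at $x$ spell the word $0^q1^{m-q}$, where $q=f_i(\sigma^x\xi)$.
	On a ready configuration, the move applies the transposition to $\xi(0)$ and
	rewrites those slots so that the configuration is ready again.
	It fixes all other configurations.
\end{itemize}
Let $G$ be the finite set of these gates.
Choose $r\geq1$ such that they read and write only in $[-r,r]^d$.
Gates at other sites are defined by translation.
Every gate is an involution that preserves the total energy of each type, and
therefore preserves each Gibbs measure for each $\Delta_{\beta\cdot E}$.
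A spin move even preserves $E_i\circ\sigma^x$ for every single $x$.
So only hops transport energy.

\begin{proposition}
\label{prop:gates}
	Let $\nu$ be a probability measure on $\cY$ that is invariant under all gates at
	all sites.
	Let $p_i$ be the density of occupied slots of type $i$, and $\rho$ the law of
	$p$.
	Then
	\begin{equation}
	\label{eq:mixture}
		\nu=\int_{[0,1]^k}\mu_p\otimes B_p\ \rho(\mathrm{d}p),
	\end{equation}
	where $\mu_p$ is Gibbs for $\Delta_{\beta(p)\cdot f}$ for $\rho$-almost every
	$p\in(0,1)^k$.
	If $\nu$ is shift-invariant, so is almost every $\mu_p$.
\end{proposition}
\begin{proof}
	The hops generate all finitary permutations of the slots of each type.
	Apply de Finetti's theorem conditionally on the spins.
	It shows that the densities $p_i$ exist, and that the slots have law $B_p$ given
	$p$ and the spins.
	This is~\eqref{eq:mixture}.
	Gates and shifts do not change $p$, so almost every $\mu_p\otimes B_p$ inherits
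	the invariance of $\nu$ under them.

	Let $p\in(0,1)^k$ be such a value.
	Given the spins $\xi$, the probability of being ready is a positive constant
	times $\exp\sum_{x\in-M}\beta(p)\cdot f(\sigma^x\xi)$.
	Let $\xi'$ differ from $\xi$ only at the origin.
	Invariance under the corresponding spin move gives
	\[
		\mu_p([\xi']_W)=\exp\big(-\Delta_{\beta(p)\cdot f}(\xi,\xi')\big)\,\mu_p([\xi]_W)
	\]
	for the cylinders with any finite base $W\supseteq[-r,r]^d$.
	The same holds at every other site.
\end{proof}

\subsection{The Bath}
\label{sec:bath}

Let $D\geq4$ be a power of two, and let $V=\FF^D$.
Define a cellular automaton $\Theta$ on $V^\ZZ$ by
\[
	(\Theta b)(x)=\big(b_0(x-1)+\dots+b_{D-1}(x-1),\ b_0(x),\ \dots,\ b_{D-2}(x)\big).
\]
Each site is a shift register that takes in the parity of its left neighbor.
The bit that it drops can be recovered from the new states at $x$ and $x+1$, so
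$\Theta$ is reversible.
Put
\[
	v=5rD,\qquad \Psi^+=(\sigma^{-1}\Theta)^v,
\]
and let $\Psi^-$ be the mirror image of $\Psi^+$.

A configuration of the \emph{bath} is a pair of \emph{streams}
$b=(b^+,b^-)\in\cB=(V\times V)^{\ZZ^d}$.
The bath map $\Psi$ applies $\Psi^+$ to each line of $b^+$, and $\Psi^-$ to each
line of $b^-$.
It preserves the uniform Bernoulli measure $\lambda$ on $\cB$.
In one step, a non-zero symbol of $b^+$ influences only sites between $v$ and
$2v$ to its right.
In one backward step, it influences only sites between $v$ and $2v$ to its left.
For $b^-$ the two directions are exchanged.

The automaton $\Theta$ is a polynomial analogue of division by~$2$ in base~$10$.
Set
\[
	P=(1+X)^{D-1}=1+X+\dots+X^{D-1},\qquad Q=XP,\qquad \cR=\FF[X,Q^{-1}].
\]
Every element of $\cR$ has a unique finite expansion $\sum_x c_xQ^x$ whose
\emph{digits} $c_x$ are polynomials of degree less than $D$.
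So the monomials $X^jQ^x$, with $0\leq j<D$ and $x\in\ZZ$, form a basis of $\cR$.
The \emph{weight} $\norm{\varphi}$ is the number of basis elements that occur in
$\varphi$.
We identify $b\in V^\ZZ$ with the linear functional on $\cR$ given by
$\pair{b}{X^jQ^x}=b_j(x)$.
The characters of $V^\ZZ$ are the functions $b\mapsto(-1)^{\pair{b}{\varphi}}$.
Since $X^{-1}=PQ^{-1}$, we have
\[
	\pair{\sigma b}{\varphi}=\pair{b}{Q\varphi},\qquad
	\pair{\Theta b}{\varphi}=\pair{b}{X^{-1}\varphi},\qquad
	\pair{\Psi^+b}{\varphi}=\pair{b}{U\varphi},
\]
where $U=(XQ)^{-v}$.
Thus bit $j$ at position $x_1$ and time $t$ corresponds to $X^jQ^{x_1}U^t$.

The elements of $\cR$ are the rational functions whose poles lie in
$\{0,1,\infty\}$.
We normalize the orders of vanishing at these three points by
\[
	\val_0\varphi=\ord_0\varphi,\qquad
	\val_1\varphi=\frac{\ord_1\varphi}{D-1},\qquad
	\val_\infty\varphi=\frac{D-1-\deg\varphi}{D},
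\]
with $\val_\alpha0=+\infty$.
To them correspond three integer linear forms on space-time:
\[
	\ell_0=x_1-2vt,\qquad \ell_1=x_1-vt,\qquad \ell_\infty=(v+v/D)\,t-x_1.
\]
Indeed, for $\alpha\in\{0,1,\infty\}$ and $0\leq j<D$,
\begin{equation}
\label{eq:valuations}
	\val_\alpha(Q^{x_1}U^t\varphi)=\val_\alpha\varphi+\ell_\alpha(x,t),
	\qquad \val_\alpha X^j\geq0.
\end{equation}

The randomizing power of the bath comes from a family of linear codes.
Regard a polynomial of degree less than $Dn$ as a word of $n$ digits, in
positions $0,\dots,n-1$, and let
\[
	\cC_n=\{g\in\FF[X]:\ \deg g<Dn\ \text{ and }\ P^n\mid g\}.
\]
The first $j$ digits of a word $g\in\cC_n$ form the word $g\bmod Q^j\in\cC_j$.
The words in $\cC_n$ that share their first $j$ digits with $g$ form the coset
$g+Q^j\cC_{n-j}$.
Note that $\cC_1=\{0,P\}$ and $\norm{P}=D$.
The next lemma is an instance of Liouville's argument.

\begin{lemma}
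\label{lem:gaps}
	Let $g\in\cC_n$ have constant term $g(0)=1$, and let $1\leq j\leq n/2$.
	Then $g$ has a non-zero digit in the positions $[j,2j)$.
	If $j\geq D$, it has at least $D/5-1$ of them.
\end{lemma}
\begin{proof}
	Suppose that the digits in the positions $[j',j'+q)\subseteq[1,n)$ vanish.
	Then $g\bmod Q^{j'+q}$ is a non-zero multiple of $P^{j'+q}$ of degree less than
	$Dj'$.
	Hence $(D-1)q<j'$, and the first claim follows.
	Moreover, each run of zero digits in $[j,2j)$ is shorter than $4j/D$.
	If $j\geq D$ and this range has $q'$ non-zero digits, then
	$j\leq q'+(q'+1)\,4j/D\leq(q'+1)\,5j/D$.
\end{proof}

We need two notions of disorder for a measure $\pi$ on $\cX=\cY\times\cB$.
For a finite set $A$ of bath bits, let $\chi_A=\pm1$ be the character given by
their parity.
The bath is \emph{harmonically mixing}~\cite{PivYas02} if $\pi(\chi_A)\to0$ as
$\abs{A}\to\infty$.
For $0<\vartheta<1$, we call the bath \emph{$\vartheta$-disordered} if, for every
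$A$,
\begin{equation}
\label{eq:disordered}
	\big|\,\EE_\pi[\chi_A\mid \text{$y$ and the bath bits outside $A$}]\,\big|
	\ \leq\ \vartheta^{\abs{A}}\qquad\text{almost surely.}
\end{equation}
The second property implies the first.

\begin{example}[Disordered baths]
\label{exp:disordered}
	Suppose that the bath bits are independent given $y$, and that each equals $1$
	with a probability in $[\varepsilon,1-\varepsilon]$, which may depend on $y$.
	Then~\eqref{eq:disordered} holds with $\vartheta=1-2\varepsilon$.

	More generally, let $\pi$ be a Gibbs measure in which each bath bit interacts
	directly with at most $q$ other bath bits, and has conditional probabilities in
	$[\varepsilon,1-\varepsilon]$.
	Any set $A$ contains at least $\abs{A}/(q+1)$ bits of which no two interact, and
	these are independent given everything else.
	So~\eqref{eq:disordered} holds with $\vartheta=(1-2\varepsilon)^{1/(q+1)}$.
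	In particular, for a given $\vartheta$ and a given range of interaction, it holds
	whenever the terms that involve the bath are small enough.
	\exampleqed
\end{example}

\begin{proposition}
\label{prop:bath}
	If the bath is harmonically mixing, then its law converges to $\lambda$ under
	the iterates of $\Psi$.
	The bath is harmonically mixing under every Gibbs measure on $\cX$.
\end{proposition}
\begin{proof}
	For the first claim, it suffices to show that the number of bits involved in
	$\chi\circ\Psi^t$ tends to infinity for each non-trivial character $\chi$.
	By symmetry, it is enough to show that $\norm{U^t\varphi}\to\infty$ for
	$\varphi\neq0$.
	Multiplication by $Q$ does not change the weight.
	So we may assume that $\varphi=X^q\varphi'$, where $\varphi'$ is a polynomial
	with $\varphi'(0)=1$.
	Then $\norm{U^t\varphi}=\norm{P^n\varphi'}$, where $n=vt-q$.
	The first $n$ digits of $P^n\varphi'$ form a word in $\cC_n$ with constant
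	term~$1$.
	By Lemma~\ref{lem:gaps}, at least $\lfloor\log_2n\rfloor$ of them are non-zero.

	Now let $\pi$ be a Gibbs measure.
	Its single-site conditional probabilities are uniformly continuous and bounded
	below by some $c>0$.
	Fix $j$.
	If $\abs{A}$ is large, then $A$ meets $j$ sites that are far from each other.
	Given the configuration elsewhere, the law of these $j$ symbols is uniformly
	close to a product of laws bounded below by $c$.
	Under such a product, the mean of $\chi_A$ has modulus at most $(1-c)^j$.
	Hence $\limsup_{\abs{A}\to\infty}\abs{\pi(\chi_A)}\leq(1-c)^j$ for every $j$.
\end{proof}

\subsection{The Dynamics}

Assume that $2^{D-2}\geq\abs{G}$.
Give the gates distinct \emph{labels} in $V$, each with its first two bits equal
to $1$.
Let $s\in V^{\ZZ^d}$.
A site $x$ \emph{proposes} a gate if $s(x)$ is the label of that gate.
The gate is \emph{executed} at $x$ if no other site within distance $2r$ makes a
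proposal.
The executed gates act on disjoint boxes, so their product $\Gamma_s$ is an
involution of $\cY$.
The symbol $(\Gamma_sy)(x)$ depends only on the values of $y$ and $s$ within
distance
\[
	R=3r
\]
of $x$.
Note that $v>2R$.
If $s$ is uniformly distributed, then each gate is executed at each site with the
same probability $\kappa>0$.

We call $s(b)=b^++b^-$ the \emph{signal} of the bath, and define
\[
	\Phi\colon\cX\to\cX,\qquad \Phi(y,b)=\big(\Gamma_{s(b)}\,y,\ \Psi b\big).
\]
This is a reversible cellular automaton on a full shift.
For $\omega=(y,b)$, let $J_{i,l}(\omega)\in\{-1,0,1\}$ be the energy of type $i$
that is carried from $0$ to $\ee_l$ by a hop executed at the origin.
Then
\begin{equation}
\label{eq:continuity}
	E_i\circ\Phi-E_i=\sum_{l=1}^d\big(J_{i,l}\circ\sigma^{-\ee_l}-J_{i,l}\big),
\end{equation}
so $\Phi$ conserves each $\Delta_{E_i}$.

Call $e\in\RR^k$ \emph{admissible} if $m+a<e_i<N-a$ for all $i$, where
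\[
	a=0\ \text{ if $k=1$},\qquad a=k^{1/4}\sqrt{mN}\ \text{ if $k\geq2$}.
\]
The energy densities of $\mu\otimes B_p$ are $Np_i+\mu(f_i)$.
Therefore, given any bounded set of $\beta\in\RR^k$, all the corresponding
shift-invariant Gibbs measures have admissible energies once $N$ is large.

\begin{theorem}
\label{thm:main}
	Let $f$, $N$ and $\vartheta<1$ be given.
	If $D$ is a sufficiently large power of two, then the reversible cellular
	automaton $\Phi$ has the following properties.
	\begin{enumerate}[\rm a)]
	\item The Hamiltonians conserved by $\Phi$ are precisely the
		$\Delta_{\beta\cdot E}$ with $\beta\in\RR^k$.
	\item Let $\pi$ be a shift-ergodic measure whose bath is $\vartheta$-disordered
		and whose energy $e=\pi(E)$ is admissible.
		Then
		\[
			\dist(\Phi^t\pi,\sE_e)\to0
		\]
		along a set of times of density one.
		In particular, if $\sE_e$ is a singleton, then $\Phi$ randomizes $\pi$
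		modulo $E$.
	\item For such $e$ there is $\bar p\in(0,1)^k$ such that $\sE_e$ consists of the
		measures $\mu\otimes B_{\bar p}\otimes\lambda$, where $\mu$ is a
		shift-invariant Gibbs measure for $\Delta_{\beta(\bar p)\cdot f}$ with
		$\mu(f)=e-N\bar p$.
	\end{enumerate}
\end{theorem}

Part~(a) is Corollary~\ref{cor:conservation}.
Parts~(b) and~(c) are proved in Section~\ref{sec:proof}.
As a special case, fix $\varepsilon>0$ and take $N$, and then $D$, large.
The theorem then covers every initial state in which the spins have a
shift-ergodic law, and all other bits are independent coin flips with
shift-invariant biases in $[\varepsilon,1-\varepsilon]$.

%=====================================================================
\section{Invariant Measures}
\label{sec:invariant}

\subsection{Entropy and Half-spaces}

In this subsection, $\pi$ is a jointly invariant measure with bath marginal
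$\lambda$.
The bi-infinite orbit of a $\pi$-distributed point is a stationary random field on
$\ZZ^d\times\ZZ$.
We write $y(u)$, $b^\pm(u)$ and $s(u)$ for its values at $u=(x,t)$, and $y_W$,
$b^+_W$ for restrictions to a set $W$.
Let $\fB$ be the $\sigma$-algebra generated by the bath.

Let $\ell$ be one of the forms
\begin{equation}
\label{eq:forms}
	\ell_0,\quad \ell_1,\quad \ell_\infty,\quad \ell_0\pm x_l\ \ (2\leq l\leq d).
\end{equation}
We write it in two ways, as $\ell_\alpha+\ell_\perp(x_\perp)$ and as
$\mathbf{a}\cdot x+ct$.
Here $\mathbf{a}_1=\pm1$, $\sum_l\abs{\mathbf{a}_l}\leq2$ and
$\abs{c}\geq v>2R$.
Let $b^{+,z}\in V^\ZZ$ be the line $x_\perp=z$ of $b^+$ at time zero.
Define $\fB_n$ to be the $\sigma$-algebra generated by the whole stream $b^-$ and
by the bits
\[
	\pair{b^{+,z}}{\varphi}\qquad\text{with}\quad
	\val_\alpha\varphi+\ell_\perp(z)\geq-n.
\]
These $\sigma$-algebras increase to $\fB$, and have the following properties.
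\begin{itemize}
\item[(B1)] If $\ell(u)\geq-n$, then $b^+(u)$ and $s(u)$ are $\fB_n$-measurable.
	Translation by $u$ carries $\fB_n$ to $\fB_{n-\ell(u)}$.
\item[(B2)] Given $\fB_n$, the lines of $b^+$ are independent.
\item[(B3)] Given $\fB_0$, the generators of $\fB_n$ that belong to one line of
	$b^+$ take at most $2^{Dn}$ joint values.
\end{itemize}
Property~(B1) follows from~\eqref{eq:valuations}.
Property~(B2) holds because the streams and their lines are independent under
$\lambda$.
Property~(B3) holds because $\{\val_\alpha\geq q\}$ has codimension at most $Dn$
in $\{\val_\alpha\geq q-n\}$.

\begin{lemma}
\label{lem:half-space}
	For every finite set $W\subseteq\{\ell\geq2R\}$, we have
	$I(y_W;\fB\mid\fB_0)=0$.
\end{lemma}
\begin{proof}
	Let $w=\abs{c}+2R$, and consider the slab $\Sigma=\{2R\leq\ell<2R+w\}$.

	\emph{Reconstruction from the slab.}
	We claim that if $n\geq0$ and $\ell(u)\geq2R-n$, then $y(u)$ is determined by
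	$\fB_n$ and by the values of $y$ at the points of $\Sigma$ within distance
	$R(\abs{\ell(u)}+2R)$ of $u$.

	The symbol $y(x,t)$ is a function of $y(x',t-1)$ and $s(x',t-1)$ for
	$\abs{x'-x}\leq R$.
	Since $\Gamma_s$ is an involution, it is also a function of $y(x',t+1)$ and
	$s(x',t)$ for $\abs{x'-x}\leq R$.
	One of these two rules refers to values of $y$ at points where $\ell$ is larger
	than $\ell(u)$ by an amount in $[1,w]$, and to signals in
	$\{\ell\geq\ell(u)-2R\}$.
	The other refers to values of $y$ at points where $\ell$ is smaller by an amount
	in $[1,w]$, and to signals in $\{\ell\geq\ell(u)-w\}$.
	Use the first rule recursively below the slab, and the second above it.
	Each branch of the recursion reaches the slab within $\abs{\ell(u)}+2R$ steps.
	All the signals used lie in $\{\ell\geq-n\}$, so the claim follows from~(B1).

	\emph{An upper bound.}
	The lattice $\ker\ell$ is isomorphic to $\ZZ^d$, and its translations preserve
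	$\fB_0$ and $\fB$.
	We have $\Sigma=\Sigma_0+\ker\ell$ for a finite set $\Sigma_0$.
	Fix a basis of $\ker\ell$, let $F_L$ be the cube $[-L,L)^d$ in this basis, and
	let $Z_L$ be the restriction of $y$ to $\Sigma_0+F_L$.
	We claim that
	\begin{equation}
	\label{eq:upper}
		I(Z_L;\fB\mid\fB_0)=o(L^d).
	\end{equation}
	Let $h_*=\inf_LH(Z_L\mid\fB)/\abs{F_L}$, and let $\varepsilon>0$.
	By martingale convergence, there are $L_0$ and a finite subset $A$ of space-time
	such that
	\[
		H(Z_{L_0}\mid\fB_0,b^+_A)\leq(h_*+\varepsilon)\abs{F_{L_0}}.
	\]
	Cover $F_L$ by $\lceil L/L_0\rceil^d$ translates $u+F_{L_0}$, and let $A_L$ be
	the union of the corresponding sets $u+A$.
	The form $\ell$ is bounded on $A_L$, uniformly in $L$, and $A_L$ involves only
	$O(L^{d-1})$ lines.
	By~(B3), $H(b^+_{A_L}\mid\fB_0)=O(L^{d-1})$.
	Therefore
	\[
		H(Z_L\mid\fB_0)\leq
		O(L^{d-1})+\lceil L/L_0\rceil^d(h_*+\varepsilon)\abs{F_{L_0}}.
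	\]
	Since $H(Z_L\mid\fB)\geq h_*\abs{F_L}$, this proves~\eqref{eq:upper}.

	\emph{A lower bound.}
	Suppose that the lemma fails for $W$.
	Then $\delta=I(y_W;b^+_A\mid\fB_0)>0$ for some finite set $A$.
	Choose a positive integer $K$ such that $\ell\geq-K$ and $\abs{x_\perp}<K/2$ on
	$A$.
	For $i\in\{0,\dots,L-1\}^d$, let $u_i$ be the vector with time component zero,
	with $\ell(u_i)=-Ki_1$, and with transverse part $K(i_2,\dots,i_d)$.
	It exists because $\mathbf{a}_1=\pm1$.
	By stationarity,
	\[
		I(y_{u_i+W};\,b^+_{u_i+A}\mid\fB_{Ki_1})=\delta.
	\]
	By the first part of the proof, there is an integer $C$, independent of $L$ and
	$i$, such that $y_{u_i+W}$ is determined by $\fB_{Ki_1}$ and $Z_{CL}$.
	The variable $b^+_{u_i+A}$ is $\fB_{K(i_1+1)}$-measurable.
	For fixed $i_1$, these variables belong to disjoint sets of lines, so they are
	independent given $\fB_{Ki_1}$ by~(B2).
	The chain rule and~\eqref{eq:superadditive} now give
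	\[
		I(Z_{CL};\fB\mid\fB_0)
		\geq\sum_{i_1<L}I(Z_{CL};\fB_{K(i_1+1)}\mid\fB_{Ki_1})
		\geq\sum_{i}I(Z_{CL};b^+_{u_i+A}\mid\fB_{Ki_1})
		\geq\delta L^d.
	\]
	This contradicts~\eqref{eq:upper}.
\end{proof}

\begin{proposition}
\label{prop:continuous}
	The conditional law $\nu_b$ of the system, given the bath $b$, has a version that
	is continuous in $b\in\cB$.
\end{proposition}
\begin{proof}
	Let $\phi(b)$ be the conditional probability of a cylinder of $\cY$.
	We show that the Fourier series of $\phi$ is finite.
	By Lemma~\ref{lem:half-space} and stationarity, there is $K$ such that $\phi$ is
	$\fB_K$-measurable for each of the forms~\eqref{eq:forms}.
	Consider a character that occurs in $\phi$, and let $\varphi_z\in\cR$ be its
	component on the line $z$ of $b^+$.
	Each $\fB_K$ is generated by a group of characters, and our character must belong
	to all these groups.
	Hence
	\[
		\ord_0\varphi_z\geq\abs{z}-K,\qquad
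		\ord_1\varphi_z\geq-(D-1)K,\qquad
		\deg\varphi_z<D(K+1).
	\]
	For each $z$, only finitely many elements of $\cR$ satisfy these bounds.
	A non-zero element has $\ord_0+\ord_1\leq\deg$, so $\varphi_z=0$ when $\abs{z}$
	is large.
	Thus there are finitely many possibilities for the $b^+$ part of the character.
	The mirror image of the argument treats the $b^-$ part.

	Every cylinder probability therefore has a continuous version.
	These versions are non-negative and consistent almost everywhere, and hence
	everywhere, because $\lambda$ has full support.
\end{proof}

\subsection{Rigidity}

\begin{theorem}
\label{thm:rigidity}
	The jointly invariant measures of $\Phi$ with bath marginal $\lambda$ are
	precisely the measures $\nu\otimes\lambda$, where $\nu$ is invariant under the
	shift and under every gate.
\end{theorem}
\begin{proof}
	If $\nu$ is invariant under all gates, then it is invariant under every
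	$\Gamma_s$, because only finitely many executed gates affect a given cylinder.
	So $\nu\otimes\lambda$ is $\Phi$-invariant.

	Conversely, let $\pi$ be jointly invariant with bath marginal $\lambda$, and let
	$\nu_b$ be as in Proposition~\ref{prop:continuous}.
	The identities
	\begin{equation}
	\label{eq:equivariance}
		\nu_{\Psi b}=\Gamma_{s(b)}\nu_b,\qquad \nu_{\sigma^xb}=\sigma^x\nu_b
	\end{equation}
	hold for almost every $b$, and by continuity for every $b$.
	Let $\nu=\nu_0$ be the measure attached to the zero configuration of the bath.
	It is shift-invariant.
	If $b$ has finite support, then $\Psi^tb\to0$ as $t\to\pm\infty$, and therefore
	$\nu_{\Psi^tb}\to\nu$.

	Let $\gamma\in G$.
	Write its label as a sum of two vectors, one beginning with $10$ and the other
	with $01$.
	Neither of them is a label.
	Let $b$ carry the first vector at the origin of $b^+$, the second at the origin
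	of $b^-$, and zero elsewhere.
	Then $\Gamma_{s(b)}=\gamma$.
	For $t\neq0$, the two streams of $\Psi^tb$ are supported on opposite sides of the
	origin.
	We would like to conclude that no gate is executed at those times, but a single
	stream may spell a label on its own.
	Such gates, however, stay outside the light cone of the origin, and we now show
	that they are harmless.

	Fix a finite $b$ and a finite set $W\subseteq\ZZ^d$.
	For large $\abs{t}$, the map $\Gamma_{s(\Psi^tb)}$ does not change the symbols in
	$W$.
	Hence the limit
	\[
		\Omega_b=\lim_{T\to\infty}
		\Gamma_{s(\Psi^{T}b)}\circ\dots\circ\Gamma_{s(\Psi^{-T}b)}
	\]
	exists.
	More precisely, the gates at time $t$ lie at distance at least
	$v\abs{t}-O(1)$ from the origin, and $v>R$.
	So the symbols in $W$ of the image are a local function of $y$ that does not
	depend on $T$ once $T$ is large.
	Letting $T\to\infty$ in~\eqref{eq:equivariance} gives
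	\begin{equation}
	\label{eq:scattering}
		\Omega_b\,\nu=\nu\qquad\text{for every $b$ of finite support.}
	\end{equation}

	To isolate one gate, we use the freedom in choosing the labels, and fix them once
	and for all as in Lemma~\ref{lem:labels} below.
	That lemma provides, for each $\gamma\in G$, a configuration $b$ of finite
	support along whose whole orbit the only executed gate is $\gamma$, at the origin
	and at time zero.
	For this $b$ we have $\Omega_b=\gamma$.
	By~\eqref{eq:scattering} and shift-invariance, $\nu$ is invariant under all gates
	at all sites.

	It remains to show that $\nu_b=\nu$ for every $b$.
	By continuity, we may assume that $b$ is supported in $[-K,K]^d$.
	Fix $n$, and choose $T$ with $vT-K>n+RT+R$.
	For $t\leq-T$, the map $\Gamma_{s(\Psi^tb)}$ does not change the symbols in
	$W=[-n-RT,n+RT]^d$.
	So the measures $\nu_{\Psi^tb}$ with $t\leq-T$ have the same marginal on $W$.
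	Letting $t\to-\infty$ shows that this is the marginal of $\nu$.
	The measure $\nu_b$ is obtained from $\nu_{\Psi^{-T}b}$ by applying $T$ maps
	$\Gamma_s$.
	Each has range at most $R$ and preserves $\nu$.
	Hence $\nu_b$ agrees with $\nu$ on $[-n,n]^d$.
\end{proof}

We now specify the labels.
They have to avoid every symbol that occurs in the orbits of certain seeds.
To make room for this, we run two independent copies of the bath, and use only a
pair of non-zero symbols, one from each copy, as a label.

\medskip
\noindent\textbf{The labelling convention.}
From here on, and in Theorem~\ref{thm:main}, each stream has two \emph{tracks}.
Its alphabet is $V^2$, and $\Psi^\pm$ acts on each track separately.
The signal $s=b^++b^-$ takes values in $V^2$.
The label of a gate is the pair $(c,c)$, where $c\in V\setminus\{0\}$ is the
vector assigned to it in Section~\ref{sec:ca}.
In every statement about a line of a stream, the two tracks count as two
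independent lines with the same $x_\perp$.
With this reading, Proposition~\ref{prop:bath}, Lemma~\ref{lem:half-space} and
Proposition~\ref{prop:continuous} hold with the same proofs.

\begin{lemma}
\label{lem:labels}
	For every $\gamma\in G$ there is a bath configuration $b$ of finite support such
	that $\Gamma_{s(b)}=\gamma$, and $\Gamma_{s(\Psi^tb)}$ is the identity for all
	$t\neq0$.
\end{lemma}
\begin{proof}
	Let $(c,c)$ be the label of $\gamma$.
	Put $b^+(0)=(c,0)$ and $b^-(0)=(0,c)$, and let $b$ vanish elsewhere.
	At time zero, the only proposal is $\gamma$ at the origin.
	At all other times the two streams have disjoint supports.
	The second track of $b^+$ and the first track of $b^-$ always vanish.
	So every signal has a zero component, and is not a label.
\end{proof}

\subsection{Conservation Laws and Mixing}

The following corollary needs no condition on the energy or on $\vartheta$.

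\begin{corollary}
\label{cor:limits}
	Let $\pi$ be a shift-invariant measure with a harmonically mixing bath, for
	instance a shift-invariant Gibbs measure for any Hamiltonian on $\cX$.
	Then every Ces\`aro limit of $\pi$ has the form
	\begin{equation}
	\label{eq:limit}
		\int\mu_p\otimes B_p\otimes\lambda\ \rho(\mathrm{d}p),
	\end{equation}
	where $\mu_p$ is shift-invariant, and is Gibbs for $\Delta_{\beta(p)\cdot f}$
	when $p\in(0,1)^k$.
\end{corollary}
\begin{proof}
	Combine Proposition~\ref{prop:bath}, Theorem~\ref{thm:rigidity} and
	Proposition~\ref{prop:gates}.
\end{proof}

\begin{corollary}
\label{cor:conservation}
	Every Hamiltonian conserved by $\Phi$ equals $\Delta_{\beta\cdot E}$ for some
	$\beta\in\RR^k$.
\end{corollary}
\begin{proof}
	Let $\Delta$ be conserved.
	By Theorem~\ref{thm:KT}, $\Phi$ maps the compact convex set of shift-invariant
	Gibbs measures for $\Delta$ into itself.
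	So it fixes one of them, which then has the form~\eqref{eq:limit}.
	The density $p$ is tail-measurable, so almost every
	$\mu_p\otimes B_p\otimes\lambda$ is Gibbs for $\Delta$.
	Such a measure has full support, which forces $p\in(0,1)^k$.
	It is then also Gibbs for $\Delta_{\beta(p)\cdot E}$, and the two Hamiltonians
	coincide.
\end{proof}

\begin{corollary}
\label{cor:mixing}
	Let $p\in(0,1)^k$, and let $\mu$ be shift-invariant and extremal among all Gibbs
	measures for $\Delta_{\beta(p)\cdot f}$.
	Then $\pi=\mu\otimes B_p\otimes\lambda$ is invariant and mixing under $\Phi$.
\end{corollary}
\begin{proof}
	Invariance follows from Theorem~\ref{thm:rigidity}.
	Let $\omega$ have law $\pi$, and let $\tilde\pi$ be an accumulation point of the
	law of $(\omega,\Phi^t\omega)$ as $t\to\infty$.
	We must show that $\tilde\pi=\pi\otimes\pi$.
	The measure $\tilde\pi$ is jointly invariant for $\Phi\times\Phi$.
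	Its bath marginal is $\lambda\otimes\lambda$, because the number of bits in
	$\chi\circ\Psi^t$ tends to infinity for each non-trivial character $\chi$.

	The proof of Theorem~\ref{thm:rigidity} applies to $\Phi\times\Phi$.
	In Lemma~\ref{lem:half-space}, one treats each of the four streams in turn and
	includes the other three in $\fB_n$.
	In Lemma~\ref{lem:labels}, one leaves the other bath empty.
	Thus $\tilde\pi=\tilde\nu\otimes\lambda\otimes\lambda$, where $\tilde\nu$ is
	invariant under the gates of each copy separately.
	By Proposition~\ref{prop:gates}, the conditional law of the first copy given the
	second is $\mu'\otimes B_p$, where $\mu'$ is a random Gibbs measure for
	$\Delta_{\beta(p)\cdot f}$.
	The mean of $\mu'$ is $\mu$, so $\mu'=\mu$ almost surely by extremality.
\end{proof}

%=====================================================================
\section{Approach to Equilibrium}
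\label{sec:approach}

Throughout this section, $\pi$ is shift-ergodic with a $\vartheta$-disordered
bath, and $e=\pi(E)$.
We write $y_t$ and $s_t$ for the system and the signal at time $t\geq0$, and
$\EE$ for the expectation under $\pi$.
Our task is to show that the measure $\rho$ in~\eqref{eq:limit} is a point mass.

\subsection{Extraction of Randomness}

It is a standard fact that a linear code with few light words extracts almost
uniform bits from biased ones.
The following lemma, proved in the Appendix, says that the codes $\cC_n$ have
few light words.

\begin{lemma}
\label{lem:enumerator}
	Let $0<\vartheta<1$.
	If $D$ is a sufficiently large power of two, then for all $n\geq1$,
	\[
		\sum_{g\in\cC_n,\ g(0)=1}\vartheta^{2\norm{g}}\ \leq\ n^{-4}.
	\]
\end{lemma}

We assume from now on that $D$ is this large.

\begin{proposition}
\label{prop:extraction}
	Let $t\geq1$, and let $\chi$ be a non-trivial character of the restriction of
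	$s_t$ to $[-2r,2r]^d$.
	Let $F$ be a measurable function, with $\abs{F}\leq1$, of
	\begin{itemize}
	\item the symbols $y_t(x)$ with $x_1\geq-r$, and
	\item the signals $s_t(x)$ with $x_1\geq v$ or $\abs{x_\perp}>2r$.
	\end{itemize}
	Then $\abs{\EE[\chi F]}\leq t^{-2}$.
	The same holds with $x_1$ replaced by $-x_1$.
\end{proposition}
\begin{proof}
	We may assume that $t\geq2$.
	Choose a line and a track on which $\chi$ is non-trivial, and let
	$b\in V^\ZZ$ be the initial state of $b^+$ there.
	The contribution of $b$ to $\chi$ is $(-1)^{\pair{b}{\varphi}}$, where
	$\varphi=U^tQ^{-2r}c$ for a non-zero polynomial $c$ of degree less than
	$D(4r+1)\leq v$.
	With $L=vt+2r$, we have
	\[
		\val_0\varphi<v-2vt,\qquad \val_1\varphi\geq-L.
	\]

	The symbols $y_t(x)$ with $x_1\geq-r$ are determined by $y_0$ and by the signals
	$s_{t'}(x)$ with $0\leq t'<t$ and $x_1\geq-r-R(t-t')$.
	At such points,
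	\begin{align*}
		\ell_0(x,t')&\geq-2vt-r+(2v-R)(t-t')\geq v-2vt,\\
		\ell_1(x,t')&\geq-vt-r+(v-R)(t-t')\geq-L.
	\end{align*}
	The same bounds hold when $t'=t$ and $x_1\geq v$.
	By~\eqref{eq:valuations}, $F$ depends on $b$ only through bits
	$\pair{b}{\varphi'}$ with
	\[
		\val_0\varphi'>\val_0\varphi,\qquad \val_1\varphi'\geq-L.
	\]

	Put $n=-\val_0\varphi-L$.
	Then $n>v(t-1)-2r\geq t$.
	The elements $Q^{L+n}\varphi$ and $Q^{L+n}\varphi'$ are polynomials divisible by
	$P^n$.
	The former has constant term $1$, and the latter has constant term $0$.
	So each of $\varphi$ and $\varphi'$ is the sum of an element of $Q^{-L}\FF[X]$
	and an element $Q^{-L-n}g$ with $g\in\cC_n$.
	We have $g(0)=1$ for $\varphi$, and $g(0)=0$ for every $\varphi'$.

	Let $\fA$ be generated by all the initial data except the symbols of $b$ at
	positions less than $-L$.
	The values of $b$ on $Q^{-L}\FF[X]$ are $\fA$-measurable.
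	Hence, given $\fA$, the product $\chi F$ is a function of the linear functional
	$g\mapsto\pair{b}{Q^{-L-n}g}$ on the finite space $\cC_n$.
	This function is bounded by $1$, and its Fourier expansion has the form
	\[
		\chi F=\sum_{g\in\cC_n,\ g(0)=1}\alpha_g\,(-1)^{\pair{b}{Q^{-L-n}g}}.
	\]
	The coefficients $\alpha_g$ are $\fA$-measurable, and $\sum_g\alpha_g^2\leq1$ by
	Parseval's identity.
	The character indexed by $g$ involves $\norm{g}$ bits, all at positions less than
	$-L$.
	By~\eqref{eq:disordered}, the Cauchy--Schwarz inequality and
	Lemma~\ref{lem:enumerator},
	\[
		\abs{\EE[\chi F\mid\fA]}
		\leq\sum_{g(0)=1}\abs{\alpha_g}\,\vartheta^{\norm{g}}
		\leq n^{-2}\leq t^{-2}.
	\]
	The mirrored statement follows by using $b^-$ in place of $b^+$.
\end{proof}

\subsection{Transport of Energy}

Proposition~\ref{prop:extraction} says nothing about functions that depend on the
system far out on both sides of the origin.
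A two-point function never does, and this is all that we need.

\begin{proposition}
\label{prop:transport}
	Let $\bar\pi$ be a Ces\`aro limit of $\pi$, written as in~\eqref{eq:limit}.
	Then, for each $i$,
	\[
		\int\big(Np_i+\mu_p(f_i)-e_i\big)\,p_i\ \rho(\mathrm{d}p)\ \leq\ 0.
	\]
\end{proposition}
\begin{proof}
	Fix $i$.
	We work in $L^2(\pi)$, with inner product $(\cdot,\cdot)$, where the shifts act
	as unitary operators $\tau_xg=g\circ\sigma^x$.
	The letter $C$ denotes constants that depend only on $\Phi$.
	Put
	\[
		u_t=E_i(y_t)-e_i,\qquad w_t=\occ_i(y_t),\qquad
		\mathsf{A}=\sum_{l}(2-\tau_{\ee_l}-\tau_{-\ee_l}),\qquad
		\mathsf{W}=1-\frac{\mathsf{A}}{4d}.
	\]
	The operator $\mathsf{W}$ is an average of shifts, and $0\leq\mathsf{W}\leq1$.
	We have $\norm{\mathsf{A}\mathsf{W}^n}\leq4d/n$ in operator norm.
	The powers $\mathsf{W}^n$ converge strongly to the projection onto the
	shift-invariant functions.
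	Since $\pi$ is ergodic and $\EE u_t=0$, it follows that
	$\mathsf{W}^nu_t\to0$ for each fixed $t$.

	\emph{The current.}
	The current $J_{i,l}\circ\Phi^t$ is a function of $y_t(0)$, $y_t(\ee_l)$ and the
	restriction of $s_t$ to $[-2r,2r]^d$.
	Expand it in the characters of that restriction.
	Each of the $N^2$ relevant hops is executed for a fraction $\kappa$ of the signal
	patterns.
	So
	\[
		J_{i,l}\circ\Phi^t=\kappa N(w_t-\tau_{\ee_l}w_t)+\zeta_{t,l},
	\]
	where $\zeta_{t,l}$ is a sum of non-trivial characters, multiplied by bounded
	functions of $y_t(0)$ and $y_t(\ee_l)$.
	By~\eqref{eq:continuity},
	\begin{equation}
	\label{eq:evolution}
		u_{t+1}=u_t-\kappa N\mathsf{A}w_t+Z_t,\qquad
		Z_t=\sum_l(\tau_{-\ee_l}-1)\zeta_{t,l}.
	\end{equation}
	Apply Proposition~\ref{prop:extraction} if $x_1\geq0$, and its mirror image if
	$x_1\leq0$.
	For $t\geq1$ this gives
	\begin{align}
		\abs{(\zeta_{t,l},\tau_xu_t)}+\abs{(\zeta_{t,l},\tau_xw_t)}&\leq Ct^{-2}
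			&&\text{for all $x$},\label{eq:orth1}\\
		\abs{(\zeta_{t,l},\tau_x\zeta_{t,l'})}&\leq Ct^{-2}
			&&\text{for $\abs{x}\geq v+2r$}.\label{eq:orth2}
	\end{align}

	\emph{A quadratic estimate.}
	Let $\mathsf{K}$ be a polynomial in $\mathsf{W}$ with non-negative coefficients,
	and let $\abs{\mathsf{K}}$ be the sum of the coefficients.
	A hat denotes the Fourier symbol of a combination of shifts, and integrals of
	symbols refer to Haar measure on the torus.
	We claim that for $t\geq1$,
	\begin{multline}
	\label{eq:quadratic}
		(\mathsf{K}u_{t+1},u_{t+1})-(\mathsf{K}u_t,u_t)\\
		\leq-2\kappa N(\mathsf{A}\mathsf{K}u_t,w_t)
		+C\Big(\norm{\mathsf{A}^2\mathsf{K}}
			+\int\hat{\mathsf{A}}\hat{\mathsf{K}}+\abs{\mathsf{K}}\,t^{-2}\Big).
	\end{multline}
	Indeed, by~\eqref{eq:evolution}, the left-hand side equals
	\[
		-2\kappa N(\mathsf{A}\mathsf{K}u_t,w_t)
		+(\kappa N)^2(\mathsf{A}^2\mathsf{K}w_t,w_t)
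		+2\big(\mathsf{K}(u_t-\kappa N\mathsf{A}w_t),Z_t\big)
		+(\mathsf{K}Z_t,Z_t).
	\]
	The third term is at most $C\abs{\mathsf{K}}t^{-2}$ by~\eqref{eq:orth1}.
	The last term is a sum over $l$ and $l'$ of expressions
	$\sum_xk_{ll'}(x)\,(\zeta_{t,l},\tau_x\zeta_{t,l'})$, where $k_{ll'}$ is a second
	difference of the kernel of $\mathsf{K}$.
	We have $\sum_x\abs{k_{ll'}(x)}\leq4\abs{\mathsf{K}}$, and Fourier inversion
	gives $\abs{k_{ll'}(x)}\leq\int\hat{\mathsf{A}}\hat{\mathsf{K}}$.
	Use the second bound for $\abs{x}<v+2r$, and the first together
	with~\eqref{eq:orth2} for the other $x$.
	This proves~\eqref{eq:quadratic}.

	\emph{Long wavelengths.}
	Fix positive integers $n$, $q$ and $t_0$, and let $T$ be large.
	With $\mathsf{K}=\mathsf{W}^{qT}$, the right-hand side of~\eqref{eq:quadratic} is
	at most $C/(qT)+Ct^{-2}$.
	Hence, for $t_0\leq t\leq T$,
	\begin{equation}
	\label{eq:long}
		\norm{\mathsf{W}^{qT}u_t}_2^2\leq(\mathsf{W}^{qT}u_t,u_t)
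		\leq(\mathsf{W}^{qT}u_{t_0},u_{t_0})+\frac Cq+\frac C{t_0}.
	\end{equation}
	The first term on the right tends to zero as $T\to\infty$.

	\emph{Intermediate wavelengths.}
	Now take $\mathsf{K}=\sum_{n\leq j<qT}\mathsf{W}^j$, so that
	$\mathsf{A}\mathsf{K}=4d(\mathsf{W}^n-\mathsf{W}^{qT})$.
	Then
	$\norm{\mathsf{A}^2\mathsf{K}}+\int\hat{\mathsf{A}}\hat{\mathsf{K}}
	\leq C\varepsilon_n$, where
	$\varepsilon_n=1/n+\int\hat{\mathsf{W}}^n$ tends to zero as $n\to\infty$.
	Sum~\eqref{eq:quadratic} over $t_0\leq t<T$ and use $(\mathsf{K}u_T,u_T)\geq0$.
	We obtain
	\[
		\frac{8d\kappa N}{T}\sum_{t_0\leq t<T}
			\big((\mathsf{W}^n-\mathsf{W}^{qT})u_t,w_t\big)
		\leq\frac1T\sum_{j<qT}(\mathsf{W}^ju_{t_0},u_{t_0})
			+C\varepsilon_n+\frac{Cq}{t_0}.
	\]
	Again the first term on the right tends to zero as $T\to\infty$.
	Together with~\eqref{eq:long}, this gives
	\[
		\limsup_{T\to\infty}\frac1T\sum_{t<T}(\mathsf{W}^nu_t,w_t)
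		\leq C\varepsilon_n+\frac{Cq}{t_0}+C\Big(\frac1q+\frac1{t_0}\Big)^{1/2}.
	\]
	Let $t_0\to\infty$, and then $q\to\infty$.
	Only $C\varepsilon_n$ remains on the right.

	The quantity $(\mathsf{W}^nu_t,w_t)$ is the expectation under $\Phi^t\pi$ of the
	local observable $(E_i-e_i)\,\mathsf{W}^n\occ_i$.
	So this observable has expectation at most $C\varepsilon_n$ under $\bar\pi$.
	As $n\to\infty$, we have $\mathsf{W}^n\occ_i\to Np_i$ in $L^2(\bar\pi)$, and the
	proposition follows.
\end{proof}

\subsection{Randomization Modulo the Energy}
\label{sec:proof}

Proposition~\ref{prop:transport} says that the energy and the slot density are
not positively correlated under $\rho$.
By convexity, they would be if $\rho$ were not a point mass.

\begin{lemma}
\label{lem:monotone}
	Let $e$ be admissible.
	There are $\bar p\in(0,1)^k$ and $c_1,\dots,c_k>0$ with the following property.
	Let $p\in[0,1]^k\setminus\{\bar p\}$, and let $\mu$ be a shift-invariant measure
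	on the spins that is Gibbs for $\Delta_{\beta(p)\cdot f}$ if $p\in(0,1)^k$.
	Then
	\begin{equation}
	\label{eq:monotone}
		\sum_ic_i\big(Np_i+\mu(f_i)-e_i\big)(p_i-\bar p_i)>0.
	\end{equation}
\end{lemma}
\begin{proof}
	The pressure $\Pi(\beta)=\sup_{\mu'}[h(\mu')-\beta\cdot\mu'(f)]$ is convex, and
	its subgradients lie in $-[0,m]^k$.
	The convex function
	\[
		\Pi(\beta)+N\sum_i\log\big(1+\exp(-\beta_i)\big)+\beta\cdot e
	\]
	is at least $\sum_i\min(e_i-m,N-e_i)\abs{\beta_i}$.
	So it attains its minimum at some point $\bar\beta=\beta(\bar p)$.
	Put $\bar\psi=e-N\bar p$.
	By minimality, $-\bar\psi$ is a subgradient of $\Pi$ at $\bar\beta$.
	In particular, $\bar\psi\in[0,m]^k$.

	Write $\psi=\mu(f)$ and $\delta=p-\bar p$, and let
	$c_i=1/(\bar p_i(1-\bar p_i))$.
	The left-hand side of~\eqref{eq:monotone} is
	\[
		\Lambda=N\sum_ic_i\delta_i^2+\sum_ic_i\delta_i(\psi_i-\bar\psi_i).
	\]
	If $p\in(0,1)^k$, then $-\psi$ is a subgradient of $\Pi$ at $\beta(p)$, by the
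	variational principle.
	Monotonicity of subgradients then gives
	\begin{equation}
	\label{eq:subgradient}
		(\psi-\bar\psi)\cdot(\bar\beta-\beta(p))\geq0.
	\end{equation}

	Suppose that $k=1$.
	For $0<p<1$, the numbers $\bar\beta-\beta(p)$ and $\delta$ have the same sign, so
	$\Lambda>0$ by~\eqref{eq:subgradient}.
	For $p=0$ we have $Np+\psi\leq m<e$, and for $p=1$ we have $Np+\psi\geq N>e$.
	So~\eqref{eq:monotone} holds in these cases too.

	Suppose that $k\geq2$, and let $\varepsilon=\min_i\min(\bar p_i,1-\bar p_i)$.
	Admissibility gives $N\varepsilon>a$, that is, $N\varepsilon^2>m\sqrt k$.
	Also, $4\leq c_i\leq2/\varepsilon$.
	If $\norm{\delta}_2\geq\varepsilon/2$, then
	\[
		\Lambda\geq4N\norm{\delta}_2^2-\frac{2m\sqrt k}{\varepsilon}\norm{\delta}_2>0.
	\]
	Otherwise $p\in[\varepsilon/2,1-\varepsilon/2]^k$, and Taylor's formula gives
	$\abs{\bar\beta_i-\beta_i(p)-c_i\delta_i}\leq2\delta_i^2/\varepsilon^2$.
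	Together with~\eqref{eq:subgradient}, this yields
	$\Lambda\geq(4N-2m/\varepsilon^2)\norm{\delta}_2^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (b) and (c)]
	Let $\bar\pi$ be a Ces\`aro limit of $\pi$.
	By Corollary~\ref{cor:limits}, it has the form~\eqref{eq:limit}.
	Conservation of energy gives $\int(Np_i+\mu_p(f_i)-e_i)\,\rho(\mathrm{d}p)=0$.
	Together with Proposition~\ref{prop:transport}, this implies
	\[
		\int\sum_ic_i\big(Np_i+\mu_p(f_i)-e_i\big)(p_i-\bar p_i)\ \rho(\mathrm{d}p)\leq0.
	\]
	By Lemma~\ref{lem:monotone}, $\rho$ is concentrated at $\bar p$.
	So $\bar\pi$ is a shift-invariant Gibbs measure for
	$\Delta_{\beta(\bar p)\cdot E}$ with energy $e$.
	Since such a measure exists, the variational principle shows that $\sE_e$ is
	exactly the set of all such measures.
	This proves~(c).
	It also shows that every Ces\`aro limit of $\pi$ lies in $\sE_e$, and~(b) follows
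	from Lemma~\ref{lem:density}.
\end{proof}

\begin{example}[Ising model]
\label{exp:ising}
	Let $d=2$ and $S=\{-1,+1\}$.
	Let $f$ count the pairs of unequal spins among $\{0,\ee_1\}$ and $\{0,\ee_2\}$,
	so that $k=1$ and $m=2$.
	Take $N=8$ and $\vartheta=0.8$, which allows bath bits with bias $1:9$.
	The admissible energies are $2<e<8$.

	We recall the classical facts~\cite{Ons44,Yan52,Aiz80,Hig81}.
	In our normalization, the critical point is $\beta_c=\log(1+\sqrt2)$.
	For $\beta\leq\beta_c$ there is exactly one shift-invariant Gibbs measure.
	For $\beta>\beta_c$, the Gibbs measures are the mixtures of two measures
	$\mu_\beta^\pm$, with magnetizations $\pm(1-\sinh^{-4}\beta)^{1/8}$.
	At $\beta_c$, both $\mu(f)$ and $p$ equal $1-1/\sqrt2$.
	The critical energy is therefore
	\[
		e_c=9(1-1/\sqrt2)\approx2.636.
	\]

	Let $\pi$ be as in Theorem~\ref{thm:main}.
	If $e_c\leq e<8$, then $\Phi$ randomizes $\pi$ modulo the energy, and the limit
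	has no spontaneous magnetization.
	If $2<e<e_c$, then $\beta=\beta(\bar p)>\beta_c$.
	The measures $\mu_\beta^\pm$ have the same even correlations.
	So there is a set $\mathcal{T}\subseteq\NN$ of density one such that
	\[
		\lim_{\abs{x}\to\infty}\ \lim_{\mathcal{T}\ni t\to\infty}
		\EE\big[\xi_t(0)\,\xi_t(x)\big]=(1-\sinh^{-4}\beta)^{1/4}>0.
	\]
	The automaton commutes with the global spin flip.
	If $\pi$ is invariant under this flip, then $\Phi^t\pi$ converges along
	$\mathcal{T}$ to
	$\frac12(\mu_\beta^++\mu_\beta^-)\otimes B_{\bar p}\otimes\lambda$.

	For instance, let all variables be independent at time zero.
	Let the spins be unbiased, let each slot be occupied with probability $1/6$, and
	let each bath bit equal $1$ with probability $1/10$.
	Then $e=7/3<e_c$, and the spins develop long-range order.
	\exampleqed
\end{example}

%=====================================================================
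\section{Conclusions}
\label{sec:conclusions}

Kari and Taati closed their article with three general problems: to describe the
equilibrium states of a reversible cellular automaton, to describe the approach
to them, and to see how phase transitions enter the dynamics.
For the automata constructed here, these are answered by
Theorem~\ref{thm:rigidity}, Theorem~\ref{thm:main} and Example~\ref{exp:ising}.
Several restrictions remain.

First, the automaton depends on $\vartheta$.
Proposition~\ref{prop:extraction} draws one almost uniform bit from each site of a
track, so the method needs a minimum amount of initial entropy.
For an arbitrary initial Gibbs measure we obtain only
Corollary~\ref{cor:limits}, which does not exclude a mixture of temperatures.
The restriction on the energy cannot simply be dropped either.
In Example~\ref{exp:ising}, a pattern of stripes with all slots empty never
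changes.

\begin{question}
	Does $\Phi$ drive every shift-ergodic Gibbs measure $\pi$ to $\sE_{\pi(E)}$?
\end{question}

Second, the convergence is in density and comes with no rate.
When several phases coexist, we identify the limit only if a symmetry selects it.

\begin{question}
	Under the hypotheses of Theorem~\ref{thm:main}, does $\Phi^t\pi$ converge along
	the full sequence of times?
\end{question}

Finally, the bath acts on the system, but the system does not act back on the
bath.
In Q2R the spins have to produce their own noise, and our arguments do not reach
that situation.

\begin{question}
	Is there a reversible cellular automaton on $\{-1,+1\}^{\ZZ^2}$, without
	auxiliary variables, that conserves the Ising energy and drives biased coin flips
	to the Ising Gibbs measures?
\end{question}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\addtocounter{section}{1}

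\subsection{Counting Light Codewords}

\begin{proof}[Proof of Lemma~\ref{lem:enumerator}]
	Put $\tau=\vartheta^2$, $\delta=10^{-3}$ and $q=D/5-1$.
	Take $D$ so large that
	\begin{equation}
	\label{eq:D}
		2\tau^D\leq\delta^2(2D)^{-4}\qquad\text{and}\qquad\tau^{q/2}\leq\delta.
	\end{equation}
	We prove a stronger statement that covers all cosets of the code.
	For a word $z$ of $n$ digits and $\epsilon\in\{0,1\}$, let
	\[
		A_n^\epsilon(z)=\sum_{g\in\cC_n,\ g(0)=\epsilon}\tau^{\norm{z+g}},\qquad
		A_n(z)=A_n^0(z)+A_n^1(z).
	\]
	Put
	\[
		G_n=\max_zA_n^0(z)A_n^1(z),\qquad \varepsilon_n=\sum_{j=1}^n\sqrt{G_j}.
	\]
	We show that
	\begin{equation}
	\label{eq:induction}
		G_n\leq\delta^2n^{-4}\qquad\text{for all $n\geq1$}.
	\end{equation}
	Since $A_n^0(0)\geq1$, this gives $A_n^1(0)\leq n^{-4}$, which is the lemma.

	\emph{Each sum is close to its largest term.}
	We first check by induction that
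	\begin{equation}
	\label{eq:largest}
		A_n(z)\leq\max_{g\in\cC_n}\tau^{\norm{z+g}}+\varepsilon_n.
	\end{equation}
	For $n=0$, where the sum has the single term $1$, this is trivial.
	For $n\geq1$, the smaller of $A_n^0(z)$ and $A_n^1(z)$ is at most $\sqrt{G_n}$.
	In the other sum, the first digit of $z+g$ is fixed, and the remaining digits run
	through a coset of $\cC_{n-1}$.
	By the induction hypothesis, that sum exceeds its largest term by at most
	$\varepsilon_{n-1}$.
	This proves~\eqref{eq:largest}.

	\emph{Splitting a word.}
	Let $1\leq j<n$.
	The product $A_n^0(z)A_n^1(z)$ is a sum over the pairs $g,g'\in\cC_n$ with
	$g(0)=0$ and $g'(0)=1$.
	Fix the first $j$ digits of $g$ and of $g'$.
	Then the last $n-j$ digits of $z+g$ and of $z+g'$ run through two cosets
	$z'+\cC_{n-j}$ and $z''+\cC_{n-j}$.
	They contribute the factor $A_{n-j}(z')A_{n-j}(z'')$, which is at most
	$(1+\varepsilon_{n-1})^2$ by~\eqref{eq:largest}.
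	The sum over the first $j$ digits is at most $G_j$.
	Thus
	\begin{equation}
	\label{eq:split1}
		G_n\leq G_j(1+\varepsilon_{n-1})^2.
	\end{equation}
	Now let $D\leq j\leq n/2$.
	Lemma~\ref{lem:gaps}, applied to $g+g'$, shows that any word of the first coset
	differs from any word of the second in at least $q$ bits.
	So in one of the two cosets, all words have weight at least $q/2$.
	By~\eqref{eq:largest},
	\begin{equation}
	\label{eq:split2}
		G_n\leq G_j(1+\varepsilon_{n-1})(\tau^{q/2}+\varepsilon_{n-1}).
	\end{equation}

	\emph{The induction.}
	We have $G_1=\max_z\tau^{\norm{z}+\norm{z+P}}\leq\tau^D$,
	so~\eqref{eq:induction} holds for $n=1$.
	Let $n\geq2$, and assume~\eqref{eq:induction} for all smaller values.
	Then $\varepsilon_{n-1}\leq2\delta$.
	If $n<2D$, then~\eqref{eq:split1} with $j=1$ and~\eqref{eq:D} give
	$G_n\leq2\tau^D\leq\delta^2n^{-4}$.
	If $n\geq2D$, then~\eqref{eq:split2} with $j=\lfloor n/2\rfloor\geq n/3$ gives
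	\[
		G_n\leq81\,\delta^2n^{-4}\,(1+2\delta)\,3\delta\leq\delta^2n^{-4}.
		\qedhere
	\]
\end{proof}

\end{document}
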